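# Valuation rings and greatest common divisors in unions of monoidal transforms

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction (Statement of the main results; Quadratic sequences and valuations; Overview of the proof)

1. Preliminaries
2. Persistent divisors
3. Countable residue fields
4. Greatest common divisors 1
5. Greatest common divisors 2

## Introduction

### Statement of the main results

Start at a point of a nonsingular variety, blow up a nonsingular subvariety through it, choose a point above it, and repeat forever. A rational function may lose its indeterminacy after finitely many steps, or it may be indeterminate at every point of the sequence. Every function loses its indeterminacy exactly when the union of the local rings is a valuation ring.

When only points are blown up, a theorem of Shannon and Granja says that this can be decided by following the strict transforms of hypersurfaces. We determine the regular local rings for which their criterion survives when arbitrary nonsingular centers are allowed. We also characterize the unions in which greatest common divisors exist.

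Let $R$ be a regular local ring with quotient field $K$. No assumption is made on the characteristic or on excellence. A *monoidal sequence* is an infinite sequence
$$R=R_0\to R_1\to R_2\to\cdots \tag{*}$$
in which $R_{i+1}$ is a local ring, dominating $R_i$, of the blowup of a prime $p_i$ such that $\operatorname{ht}p_i\ge2$ and $R_i/p_i$ is regular. The $p_i$ are the *centers*. Set $S=\bigcup R_i$.

Let $D(R_i)$ be the set of discrete valuations of $K$ defined by the height one primes of $R_i$. We call these the *divisors* of $R_i$. A divisor is *persistent* if it belongs to $D(R_i)$ for all large $i$. Set
$$E_i=D(R_i)\setminus D(R),\qquad e=\liminf_i |E_i| .$$
Thus $E_i$ is the set of exceptional divisors through the $i$-th point. If these always have simple normal crossings, as they do in a sequence of point blowups, then $e\le\dim R$.

**Theorem A.** *Suppose that $e<\infty$, or that the residue field of $R$ is uncountable. The following are equivalent.*

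1. *$S$ is a valuation ring.*
2. *At most one divisor is persistent.*
3. *Only finitely many divisors are persistent.*

**Theorem B.** *Suppose that $\dim R\ge3$ and that the residue field of $R$ is finite or countable. There is a monoidal sequence $(*)$, with all centers of height two, such that no divisor is persistent and $S$ is a one dimensional domain which is not a valuation ring. This $S$ is not the intersection of a Noetherian subring of $K$ with finitely many valuation rings of $K$.*

In dimension two every center is a point. Hence *the conditions of Theorem A are equivalent for all monoidal sequences starting at $R$ if and only if $\dim R=2$ or the residue field of $R$ is uncountable.*

The last phenomenon in Theorem B cannot occur under normal crossings.

**Theorem C.** *If $e<\infty$, then $S=T\cap V_1\cap\cdots\cap V_e$, where $T$ is a localization of $R$ and $V_1,\dots,V_e$ are valuation rings of $K$.*

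Let $\nu_i$ be the $p_i$-adic order valuation. For a free ultrafilter $\mathcal U$ on $\mathbf N$, set
$$V_{\mathcal U}=\{a\in K:\nu_i(a)\ge0\text{ for }\mathcal U\text{-almost all }i\},$$
$$Q_{\mathcal U}=\{a\in S: a\in p_i\text{ for }\mathcal U\text{-almost all }i\}.$$
We call $V_{\mathcal U}$ a *boundary valuation ring* and $Q_{\mathcal U}$ a *limit center*. An element $z\in K^*$ is *indeterminate* at a prime $q$ of $R_i$ if neither $z$ nor $1/z$ lies in $(R_i)_q$.

**Theorem D.** *For every monoidal sequence, the following are equivalent.*

1. *$S$ is a GCD domain.*
2. *The intersection of any two principal ideals of $S$ is finitely generated.*
3. *Each $z\in K^*$ is indeterminate at $p_i$ for only finitely many $i$.*
4. *Every boundary valuation ring is a localization of $S$.*
5. *$S_Q$ is a valuation ring for every limit center $Q$.*

Following Guerrieri [Gu], a *chain prime* is the union of an ascending chain $p_{i_1}\subset p_{i_2}\subset\cdots$ of centers, with $i_1<i_2<\cdots$. Chain primes are limit centers. They suffice for the GCD criterion only in low dimension.

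**Theorem E.** *If $\dim R\le3$, then $S$ is a GCD domain if and only if $S_Q$ is a valuation ring for every chain prime $Q$. If $\dim R\ge4$, there is a monoidal sequence starting at $R$ which has no chain primes and whose union is not a GCD domain.*

We do not claim that the number of valuation rings in Theorem C is optimal.

### Quadratic sequences and valuations

The sequence $(*)$ is *quadratic* if every center is the maximal ideal. Abhyankar [Ab] proved that $S$ is then a valuation ring if $\dim R=2$. Shannon [Sh] showed that this fails in higher dimension. For sequences along a real valuation, he showed that the absence of persistent divisors is the decisive condition. Granja [Gr] completed the criterion: the union of a quadratic sequence is a valuation ring exactly when at most one divisor is persistent.

Heinzer, Loper, Olberding, Schoutens and Toeniskoetter [HLOST] proved that a quadratic sequence has a single boundary valuation ring, and that $S$ is its intersection with a regular Noetherian ring. The idea of taking limits of order valuations is theirs, and Theorem C extends their decomposition. Guerrieri, Heinzer, Olberding and Toeniskoetter [GHOT] proved that the union of a quadratic sequence is a GCD domain only when it is a valuation ring.

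The GCD problem for monoidal sequences was taken up in [Gu]. That paper relates it to the stabilization of greatest common divisors along the sequence, and studies it by means of chain primes under additional hypotheses on the centers. The equivalence of 1 and 2 in Theorem D is essentially this stabilization argument. Ultrafilter limits of valuation rings are a standard form of the compactness of the Zariski–Riemann space (see [FFL]).

### Overview of the proof

If $S$ is not a valuation ring, some pencil $z$ has a base point at every stage, and each member of the pencil has a component through that point. A member with no persistent component must eventually contain an exceptional divisor, and different members need different ones. Counting gives Theorem A.

Over a countable residue field there is time to make every member exceptional, infinitely often, without removing the base point. This is the construction for Theorem B. The ring $R$ may be uncountable, so its elements cannot be treated one at a time. We control them all through the two dimensional local rings at the generic member of the pencil.

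Theorems C and D follow by passing to limits of divisorial valuations. For Theorem E, the point is that the base locus of a pencil contains only finitely many primes in dimension three.

## 1. Preliminaries

We write $m(A)$ and $k(A)$ for the maximal ideal and the residue field of a local ring $A$.

### Divisors

We use the following standard properties of the monoidal transform $R_i\to R_{i+1}$.

- $R_{i+1}$ is regular, hence factorial, and $\dim R_{i+1}\le\dim R_i$.
- $p_iR_{i+1}$ is a principal prime ideal. Its valuation is $\nu_i$, and $\nu_i(a)=\max\{n:a\in p_i^n\}$ for $0\ne a\in R_i$.
- If $q'$ is a prime of $R_{i+1}$ and $q=q'\cap R_i$ does not contain $p_i$, then $(R_{i+1})_{q'}=(R_i)_q$.

The ring $S$ is local and dominates every $R_i$.

**Lemma 1.1.**

1. *$D(R_{i+1})\subset D(R_i)\cup\{\nu_i\}$. In particular, $E_i\subset\{\nu_0,\dots,\nu_{i-1}\}$.*
2. *A divisor of $R$ which is not persistent belongs to $D(R_i)$ for only finitely many $i$.*

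*Proof.* A height one prime of $R_{i+1}$ other than $p_iR_{i+1}$ does not contain $p_i$. Its local ring is therefore a localization of $R_i$. This proves 1.

Let $\nu\in D(R)\cap D(R_l)$, with valuation ring $V$, and let $i\le l$. Then $R_i\subset V$. The localization of $R_i$ at the center of $\nu$ is contained in $V$. It also contains the corresponding localization of $R$, which is $V$. Hence $\nu\in D(R_i)$, and 2 follows. ∎

**Lemma 1.2.** *Let $z=a/b\in K^*$, with $a,b$ coprime in $R_i$.*

1. *$z$ is indeterminate at a prime $q$ of $R_i$ if and only if $a,b\in q$.*
2. *$a$ and $b$ are coprime in $R_{i+1}$ if and only if $z$ is not indeterminate at $p_i$.*

*Proof.* By unique factorization, $z\in(R_i)_q$ if and only if $b\notin q$. This gives 1. By Lemma 1.1, the only divisor of $R_{i+1}$ which can be positive on both $a$ and $b$ is $\nu_i$. It is so exactly when $a,b\in p_i$. ∎

### Limits of valuations

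Let $\mathcal U$ be a free ultrafilter on an infinite set $I\subset\mathbf N$. For $i\in I$, let $\mu_i$ be a valuation of $K$ which is nonnegative on $R_i$. Then
$$\{a\in K:\mu_i(a)\ge0\text{ for }\mathcal U\text{-almost all }i\}$$
is a ring containing $S$. It contains $a$ or $1/a$ for each $a\in K^*$, so it is a valuation ring, possibly $K$ itself. Its maximal ideal consists of the elements with $\mu_i(a)>0$ for almost all $i$. We call it the *limit* of the $\mu_i$.

In particular, $V_{\mathcal U}$ is a valuation ring whose center on $S$ is $Q_{\mathcal U}$.

## 2. Persistent divisors

**Proof of Theorem A.** The ring of a persistent divisor contains $S$. The overrings of a valuation ring form a chain, while distinct discrete valuation rings of $K$ are incomparable. Thus 1 implies 2, and clearly 2 implies 3.

Suppose that $S$ is not a valuation ring, and choose $z\in K^*$ with $z,1/z\notin S$. Write $z=a_i/b_i$ with $a_i,b_i$ coprime in $R_i$. Both lie in $m(R_i)$.

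Let $\mathcal F\subset R[Z]$ consist of one monic lift of each monic irreducible polynomial over $k(R)$. This set is infinite, and it is uncountable if $k(R)$ is. For $f\in\mathcal F$ we have $f(z)\neq0$, because $R$ is normal and $z\notin R$.

Let $Z(f)$ be the set of valuations of $K$ which are nonnegative on $R[z]$ and positive on $f(z)$. The resultant of two distinct members $f,g$ of $\mathcal F$ is a unit of $R$ and lies in $(f,g)R[Z]$. Hence the sets $Z(f)$ are pairwise disjoint.

Each $Z(f)$ meets each $D(R_i)$. Indeed, let $d=\deg f$. The element $b_i^df(z)$ is a nonzero member of $m(R_i)$, congruent to $a_i^d$ modulo $b_i$. Choose $\nu\in D(R_i)$ positive on it. Since $a_i$ and $b_i$ are coprime, $\nu(b_i)=0$. Therefore $\nu\in Z(f)$.

Call $f$ *special* if the finite set $Z(f)\cap D(R)$ contains no persistent divisor. If $f$ is special, then $Z(f)$ meets $E_i$ for all large $i$, by Lemma 1.1. Disjointness gives two bounds.

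- There are at most $e$ special polynomials.
- There are at most countably many special polynomials, since every $E_i$ lies in $\{\nu_0,\nu_1,\dots\}$.

Under either hypothesis of the theorem, infinitely many $f$ are not special. They give infinitely many distinct persistent divisors. Thus 3 implies 1. ∎

**Proof of Theorem C.** Let $T$ be obtained from $R$ by inverting all prime elements whose divisors are not persistent. Then $T$ is the intersection of the rings of the persistent divisors in $D(R)$, so $S\subset T$.

Let $I$ be the infinite set of indices with $|E_i|=e$. For $i\in I$, write $E_i=\{\mu_{i1},\dots,\mu_{ie}\}$. Fix a free ultrafilter $\mathcal U$ on $I$, and let $V_j$ be the limit of the $\mu_{ij}$. Each $V_j$ contains $S$.

Conversely, let $0\neq a\in T\cap V_1\cap\dots\cap V_e$. The divisors of $R$ which are negative on $a$ are finite in number, and none is persistent. By Lemma 1.1, none of them lies in $D(R_i)$ for large $i$. Also, for $\mathcal U$-almost all $i$, every member of $E_i$ is nonnegative on $a$. So for some $i$, every divisor of $R_i$ is nonnegative on $a$. Since $R_i$ is normal, $a\in R_i$. ∎

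## 3. Countable residue fields

In this section $\dim R\ge3$ and $k(R)$ is at most countable.

We first reduce to dimension three. Let $y_1,y_2$ be part of a regular system of parameters. Localizing $R[y_2/y_1]$ at the extension of $m(R)$ gives a monoidal transform with a center of height two. It lowers the dimension by one and keeps the residue field countable. After finitely many such transforms we may assume that $\dim R=3$.

Fix regular parameters $(t_0,u_0,v_0)$ of $R$, and set $z=v_0/u_0$.

### Transforms which preserve a pencil

**Definition 3.1.** A *frame* $(B;t,u,v)$ is a three dimensional regular local ring $B$ with quotient field $K$, together with regular parameters such that $v/u=z$. A *linear form* is one of the polynomials $U$ or $V-cU$, with $c\in B$.

We define two types of *step* from a frame $(B;t,u,v)$ to a frame $(B';t',u',v')$. Both pass through an intermediate frame $(B^\circ;t',u,v)$.

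*Type I.* Choose a linear form $\ell$. Set
$$t'=t/\ell(u,v),\qquad B^\circ=B[t']_{(t',u,v)}.$$
This is a monoidal transform with center $(t,\ell(u,v))$.

*Type II.* Choose a monic $h\in B[T]$ whose reduction $\bar h$ is irreducible of degree at least $2$. Set
$$t'=h(t/u),\qquad B^\circ=B[t/u]_{(t',u,v)}.$$
This is a monoidal transform with center $(t,u)$. Since $B[t/u]/(u,v)=k(B)[T]$, its residue field is $k(B)[T]/(\bar h)$, and $t/u$ is a unit in it.

In both cases, complete the step by setting
$$u'=u/t',\qquad v'=v/t',\qquad B'=B^\circ[u',v']_{(t',u',v')}.$$
The map $B^\circ\to B'$ is the product of two monoidal transforms, with centers $(t',u)$ and $(t',v)$. We have
$$u=t'u',\qquad v=t'v',\qquad
t=\begin{cases}(t')^2\,\ell(u',v')&\text{in type I,}\\ \delta\,t'u'&\text{in type II,}\end{cases}\tag{3.1}$$
where $\delta$ is a unit. In particular,
$$m(B)\subset t'\,m(B').\tag{3.2}$$

**Lemma 3.2.** *Let $(B_j;t_j,u_j,v_j)$, $j\ge0$, be obtained by any infinite sequence of steps, and let $0\ne f\in\bigcup B_j$. For all large $j$,*
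$$f=t_j^{\alpha}F(u_j,v_j),$$
*where $\alpha\ge0$ and $F\in B_j[U,V]$ is homogeneous with nonzero reduction modulo $m(B_j)$. Here $\alpha$ and $F$ depend on $j$.*

*Proof.* To a frame $(B;t,u,v)$ attach the ring $A=B[z]_{(t,u)}$. It is the local ring of the blowup of $(u,v)$ at the generic point of the closed fiber. Thus it is regular of dimension two, with parameters $(t,u)$ and residue field $k(B)(z)$. If $F\in B[U,V]$ is homogeneous, then $F(1,z)$ is a unit of $A$ exactly when $F$ has nonzero reduction.

Consider one step, and let $A,A^\circ,A'$ be attached to $B,B^\circ,B'$. Each of these rings dominates the preceding one, because the maps $k(B)[z]\to k(B^\circ)[z]\to k(B')[z]$ are injective.

The ring $A^\circ$ contains $A[t/u]$. It is a localization of $B[z,t']$ in type I and of $B[z,t/u]$ in type II, and both of these lie in $A[t/u]$. So $A^\circ$ is a localization of $A[t/u]$. In the same way, $A'$ is a localization of $A^\circ[u/t']$. Thus $A\to A^\circ\to A'$ are quadratic transforms. By (3.1), $t$ and $u$ are monomials in $t',u'$ times units of $A'$.

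Suppose that $f=t^\alpha u^\beta g$, where $g\in A$ has order $\mu>0$. In $A^\circ$ write $g=u^\mu g^\circ$. The image of $g^\circ$ in $A[t/u]/(u)=k(A)[t/u]$ is a nonzero polynomial of degree at most $\mu$. Hence $g^\circ$ has order at most $\mu$ in the discrete valuation ring $A^\circ/(u)$. Its order $\mu^\circ$ in $A^\circ$ is therefore at most $\mu$.

Write
$$g^\circ=\sum_{s=0}^{\mu^\circ}c_s(t')^{\mu^\circ-s}u^s,\qquad c_s\in A^\circ .$$
In $A'$ we obtain $g^\circ=(t')^{\mu^\circ}g'$, where $g'=\sum c_s(u')^s$. By the same argument as before, $g'$ has order at most $\mu^\circ$. If $\mu^\circ=\mu$, the bound modulo $u$ shows that $c_0$ is a unit, so $g'$ is a unit. In either case the order of $g'$ is less than $\mu$.

It follows that, for all large $j$, we have $f\in B_j$ and $f=t_j^\alpha u_j^\beta\cdot\text{unit}$ in $A_j$. The $t_j$-adic valuation of $A_j$ is that of $B_j$. The $u_j$-adic valuation of $A_j$ is the $(u_j,v_j)$-adic order of $B_j$. Therefore $f/t_j^\alpha\in(u_j,v_j)^\beta B_j$.

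So $f=t_j^\alpha F(u_j,v_j)$ with $F$ homogeneous of degree $\beta$. Since $F(1,z)$ is a unit of $A_j$, the reduction of $F$ is nonzero. ∎

### The construction

Start from $(B_0;t_0,u_0,v_0)$ with $B_0=R$. Whenever $B_j$ has been constructed, choose a set $C_j\subset B_j$ of representatives for $k(B_j)$. It is at most countable. Let $\mathcal L$ consist of $U$ and the forms $V-cU$ with $c\in\bigcup C_j$. We choose the steps so that:

- **(a)** every member of $\mathcal L$ is used in infinitely many steps of type I;
- **(b)** the field $\bigcup k(B_j)$ is algebraically closed.

To see that this is possible, note that stage $j$ creates countably many tasks of two kinds. The first is to use a given linear form for the $n$-th time. The second is to provide a root for a given nonconstant polynomial over $k(B_j)$. Any one task can be fulfilled at any later stage, by steps of type I or by at most one step of type II. A diagonal enumeration fulfils them all.

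Set $S=\bigcup B_j$. It is the union of a monoidal sequence with centers of height two.

**Lemma 3.3.** *Let $L$ be a finite product of members of $\mathcal L$, and let $j\ge0$. Then $t_j\in L(u_s,v_s)\,t_sB_s$ for all large $s$.*

*Proof.* By (3.1), every quotient $t_i/t_{i+1}$ lies in $B_{i+1}$. If the step from $B_i$ has type I and uses $\ell$, this quotient is divisible by $\ell(u_{i+1},v_{i+1})$. It is then divisible by $\ell(u_s,v_s)$ in $B_s$ for every $s>i$. Now write
$$t_j/t_s=\prod_{i=j}^{s-1}t_i/t_{i+1}$$
and apply (a). ∎

**Lemma 3.4.** *Let $0\neq f\in S$. For all large $j$, $f$ divides a power of $t_j$ in $S$.*

*Proof.* Write $f=t_j^\alpha F(u_j,v_j)$ as in Lemma 3.2. By (3.1), passing from $j$ to $j+1$ only multiplies $F$ by a unit and a power of a linear form. By (b), for all large $j$ we may therefore assume that the reduction of $F$ splits into linear factors over $k(B_j)$. Thus
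$$F=\epsilon L+G,$$
where $\epsilon$ is a unit of $B_j$, $L$ is a product of $\beta=\deg F$ members of $\mathcal L$, and $G$ is homogeneous of degree $\beta$ with coefficients in $m(B_j)$.

By (3.2), these coefficients are multiples of $t_{j+1}$. By Lemma 3.3, they are multiples of $L(u_s,v_s)t_s$ for some $s>j+1$. Set $d=t_{j+1}\cdots t_s$, so that $u_j=du_s$ and $v_j=dv_s$. Then
$$f=t_j^\alpha d^\beta\big(\epsilon L(u_s,v_s)+G(u_s,v_s)\big)=t_j^\alpha d^\beta L(u_s,v_s)\cdot\text{unit}.$$
Each of $t_{j+1},\dots,t_s$ and $L(u_s,v_s)$ divides $t_j$, which proves the lemma. ∎

**Proof of Theorem B.** By Lemma 3.4, a nonzero prime of $S$ contains $t_j$ for all large $j$. By (3.2), it is $m(S)$. Hence $\dim S=1$. The inclusion (3.2) also gives $m(S)=m(S)^2$.

A discrete valuation ring of $K$ containing $S$ would have a nonzero center on $S$, necessarily $m(S)$. The least value on $m(S)$ would then be a positive integer, which contradicts $m(S)=m(S)^2$. So no discrete valuation ring of $K$ contains $S$. In particular, no divisor is persistent.

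On the other hand, $z=v_j/u_j$ is indeterminate at $m(B_j)$ for every $j$. Thus $z,1/z\notin S$, and $S$ is not a valuation ring.

Finally, suppose that $S=T\cap V_1\cap\dots\cap V_r$, with $T\subset K$ Noetherian and the $V_i$ valuation rings of $K$. A Noetherian domain which is not a field lies in a discrete valuation ring of its quotient field (Theorem 6.3.3 of [HS]). Hence $T=K$.

We may take the $V_i$ pairwise incomparable. Their intersection then has exactly $r$ maximal ideals (Theorem 12.2 of [M]). So $r=1$ and $S$ is a valuation ring, a contradiction. ∎

## 4. Greatest common divisors 1

We return to an arbitrary monoidal sequence.

**Lemma 4.1.** *Suppose that $z\in K^*$ is indeterminate at $p_i$ for $\mathcal U$-almost all $i$, and let $Q=Q_{\mathcal U}$. Then neither $z$ nor $1/z$ lies in $S_Q$.*

*Proof.* Suppose that $z=a/b$ with $a,b\in S$ and $b\notin Q$. For almost all $i$ we have $a,b\in R_i$ and $b\notin p_i$, so $z\in(R_i)_{p_i}$. This contradicts the hypothesis. The same argument applies to $1/z$. ∎

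**Proof of Theorem D.** A domain is a GCD domain exactly when the intersection of any two principal ideals is principal. So 1 implies 2.

Let $a,b\in S$ be nonzero, and let $z=a/b$. Write $z=a_i/b_i$ with $a_i,b_i$ coprime in $R_i$. Set
$$J=\{c\in S:cz\in S\},$$
so that $aS\cap bS=aJ$. If $c$ and $cz$ lie in $R_i$, then $b_i$ divides $c$. Hence $J$ is the union of the ascending chain
$$b_0S\subset b_1S\subset\cdots .$$

The quotient $b_i/b_{i+1}$ is a greatest common divisor of $a_i$ and $b_i$ in $R_{i+1}$. It is a unit of $S$ exactly when it is a unit of $R_{i+1}$. By Lemma 1.2, the inclusion $b_iS\subset b_{i+1}S$ is therefore strict exactly when $z$ is indeterminate at $p_i$.

If $J$ is finitely generated, the chain is eventually constant. If the chain is eventually constant, $J$ is principal. This proves that 2 implies 3 and that 3 implies 1.

Assume 3, and let $Q=Q_{\mathcal U}$. Certainly $S_Q\subset V_{\mathcal U}$. Let $0\neq z\in V_{\mathcal U}$. By Lemma 1.2 we can write $z=a/b$, where, for all large $i$, the elements $a,b$ are coprime in $R_i$ and do not both lie in $p_i$. For such $i$, the condition $b\in p_i$ forces $\nu_i(z)<0$. Hence $b\notin p_i$ for almost all $i$, and $z\in S_Q$. Thus $V_{\mathcal U}=S_Q$, which proves 4.

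If $V_{\mathcal U}$ is a localization of $S$, it is the localization at its center $Q_{\mathcal U}$. So 4 implies 5.

Finally, suppose that some $z$ is indeterminate at $p_i$ for all $i$ in an infinite set $I$. Choose a free ultrafilter containing $I$. Lemma 4.1 shows that 5 fails. So 5 implies 3. ∎

## 5. Greatest common divisors 2

**Proof of Theorem E.** A chain prime $\bigcup_s p_{i_s}$ equals $Q_{\mathcal U}$ for any free ultrafilter containing $\{i_1,i_2,\dots\}$. By Theorem D, the condition on chain primes is necessary in every dimension.

*Sufficiency when $\dim R\le3$.* Suppose that $S$ is not a GCD domain. By Theorem D, there are $z\in K^*$ and a free ultrafilter $\mathcal U$ such that $z$ is indeterminate at $p_j$ for almost all $j$. Set $Q=Q_{\mathcal U}$ and $q_i=Q\cap R_i$. By Lemma 4.1, $S_Q$ is not a valuation ring. We show that $Q$ is a chain prime.

By Lemma 1.2, the primes of $R_i$ at which $z$ is indeterminate are those containing two given coprime elements. They have height at least two. Since $\dim R_i\le3$, there are only finitely many of them. For almost all $j$, the prime $p_j\cap R_i$ is one of them, so it takes the same value for almost all $j$. That value must be $q_i$. Thus $\operatorname{ht}q_i\ge2$ and
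$$p_j\cap R_i=q_i\quad\text{for }\mathcal U\text{-almost all }j.\tag{5.1}$$

**Case 1.** Suppose that $Q=m(S)$. By (5.1), we can choose $j_1<j_2<\cdots$ such that
$$p_{j_s}\subset m(R_{j_s})\subset p_{j_{s+1}}.$$
The union of this chain of centers is $Q$.

**Case 2.** Suppose that $Q\neq m(S)$. For large $i$ we have $q_i\neq m(R_i)$, so $\operatorname{ht}q_i=2$. For such $i$, the inclusion $p_i\subset q_i$ implies $p_i=q_i$. If this happens infinitely often, these centers form a chain with union $Q$.

Otherwise there is an $i$ such that $p_j\not\subset q_j$ for all $j\ge i$. Then $(R_j)_{q_j}=(R_i)_{q_i}$ for all $j\ge i$. By (5.1), choose $j>i$ with $p_j\cap R_i=q_i$. The ring $(R_j)_{p_j}$ dominates $(R_i)_{q_i}=(R_j)_{q_j}$. Intersecting the maximal ideals with $R_j$ gives $p_j=q_j$, a contradiction.

*The example when $\dim R=n\ge4$.* Let $x,y,u_0,v_0,w_1,\dots,w_{n-4}$ be regular parameters of $R$. For $i\ge0$, set
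$$\ell_i=x+y^{i+1},\qquad p_i=(\ell_i,u_i,v_i),\qquad u_{i+1}=u_i/\ell_i,\qquad v_{i+1}=v_i/\ell_i .$$
Let $R_{i+1}$ be the localization of $R_i[u_{i+1},v_{i+1}]$ at
$$(x,y,u_{i+1},v_{i+1},w_1,\dots,w_{n-4}).$$
By induction, these elements are regular parameters of $R_{i+1}$, and $R_i\to R_{i+1}$ is a monoidal transform with center $p_i$.

The function $v_0/u_0=v_i/u_i$ is indeterminate at every $p_i$. By Theorem D, $S$ is not a GCD domain.

For $i<j$, the element $\ell_i-\ell_j=y^{i+1}(1-y^{j-i})$ is not in $p_j$. Hence $\ell_i\notin p_j$, and $p_i\not\subset p_j$. So there are no chain primes. ∎
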